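\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\para{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm.}\ }
\newcommand\s{\sigma}
\newcommand\g{\gamma}
\newcommand\ve{\varepsilon}
\newcommand\CA{\mathcal A}
\newcommand\CB{\mathcal B}
\newcommand\CL{\mathcal L}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Inv{\operatorname{Inv}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}
\title[Green functions and permutation characters]
{Green functions and permutation characters\\ of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a finite field. Each root ideal $I$
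defines a normal subgroup $U_I$ of a Borel subgroup. We prove, in every
characteristic, that the permutation characters of $G^F$ on the cosets of the
groups $U_I^F$ span exactly the same space as the Green functions. This extends
a theorem of Precup and Sommers to bad characteristic, proves its converse, and
describes the uniform functions of $G^F$ by counting alone. The main step is a
unitriangularity theorem for the Weyl group representations attached to
Hessenberg varieties.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $F$ be the Frobenius map of a connected reductive group $G$ over
$\mathbf F_q$, and let $p$ be the characteristic. The Green functions of $G^F$
are the restrictions of the Deligne--Lusztig characters to the unipotent
elements. For $GL_n$ they span the same space as the permutation characters on
the cosets of unipotent radicals, so they can be recovered by counting flags.
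In other types there are too few parabolic subgroups for this. More subgroups
are provided by the ideals $I$ of the poset of positive roots. Each of them
defines a normal subgroup $U_I$ of a Borel subgroup. If $U_I$ is $F$-stable,
let $\Gamma_I$ be the permutation character of $G^F$ on $G^F/U_I^F$. We
answer the following two questions.
\par\medskip
(A) Is every $\Gamma_I$ a linear combination of Green functions?
\par
(B) Is every Green function a linear combination of the $\Gamma_I$?
\par\medskip
We first recall what was known. Green functions were defined by Deligne and
Lusztig \cite{DL}. Lusztig \cite{L2} and Shoji \cite{Sho} expressed them, for all
$p$ and $q$, by the cohomology of Springer fibres. To compute them one uses
the classification of unipotent classes and the Springer correspondence, and
then has to determine certain signs. In bad characteristic the last signs were
found case by case by Geck \cite{Ge} and L\"ubeck \cite{Lu}, who counted fixed
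points on flag varieties.

Over the complex numbers, the sheaf-theoretic form of (A) was conjectured by
Brosnan and proved by Precup and Sommers \cite{PS}. The coefficients which
appear are the characters of Tymoczko's dot action \cite{T} on regular
semisimple Hessenberg varieties; see also \cite{BC}, \cite{BHL}. The methods of
\cite{PS} rest on Dynkin gradings and on the Fourier transform of the Lie
algebra. They do not apply to unipotent elements in bad characteristic, where
the set of classes itself changes. As far as we know, (A) was open in bad
characteristic and (B) had not been established in general, although we have
not seen either stated as a formal conjecture. For split groups and large $p$,
(B) could probably be deduced from Lusztig's work on graded Lie algebras
\cite{L3}.

In this paper we show that both answers are positive, for every $p$ and $q$
and for split and non-split groups. The expansion of $\Gamma_I$ is explicit
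and does not depend on $p$ (Theorem~\ref{A}). Suitable $\Gamma_I$ form a basis
with a triangular transition matrix (Theorems~\ref{B} and~\ref{C}). For split
groups, every Green function is a combination of point counts whose
coefficients are Laurent polynomials in $q$ over $\mathbf Z$, the same for all
$p$. These results use neither the classification of unipotent classes nor a
case analysis. Suzuki and Ree groups are not considered.

For (A) we compare the norm of $\Gamma_I$ with the norm of its projection to
the Green functions. Both are computed from a module defined by congruences,
in the manner of \cite{GKM}. For (B) we study the algebra of homomorphisms
between these modules. It is a generalized quiver Hecke algebra, of the kind
considered by Sauter \cite{Sa} and Webster \cite{W}. We separate its simple
modules by a convexity argument modelled on Kempf's theory of instability
\cite{K} and on the Langlands classification. The use of two opposite
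directions in Proposition~\ref{descent} imitates the use of the Fourier
transform in \cite{L3} and in Evens--Mirkovi\'c \cite{EM}.

\par\bigskip\noindent{\bf Contents}\par\medskip\noindent
0. \ Introduction\\
1. \ Root ideals and Green functions\\
2. \ Chambers and homomorphisms\\
3. \ Nearest points\\
4. \ The permutation characters\\
5. \ Applications

\section{Root ideals and Green functions}

\para
Let $T\subset B$ be an $F$-stable maximal torus and Borel subgroup of $G$, and
$U$ the unipotent radical of $B$. Let $X$ be the character group of $T$, of rank
$r$. Let $\Phi\supset\Phi^+\supset\Pi$ be the roots, the positive roots and the
simple roots, and put $N=|\Phi^+|$. The Weyl group $W$ has length function
$\ell$ and longest element $w_0$. We put $\Inv(v)=\Phi^+\cap v(-\Phi^+)$. For
$J\subset\Pi$ let $W_J$ and $P_J$ be the standard parabolic subgroups, and
$W_J(t)=\sum_{w\in W_J}t^{\ell(w)}$.

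The map $\chi\mapsto\chi\circ F$ on $X$ has the form $q\s$, where $\s$ has
finite order and preserves $\Pi$. Put
$\widetilde W=W\rtimes\langle\s\rangle$, and let $W^\s$ be the centralizer of
$\s$ in $W$. For $\g=w\s$ in the coset $W\s$ put $\ve(\g)=\det w$. All
determinants are taken on $X$. We fix an isomorphism $\Ql\simeq\mathbf C$.

\para\label{green}
Let $\pi:\{(g,xB)\mid x^{-1}gx\in B\}\to G$ be the first projection. The group
$W$ acts on the complex $R\pi_*\Ql$, extending its action over the regular
semisimple elements by covering transformations \cite{L1}. For $\g=w\s$ and
$u\in G^F$ unipotent, put
\[
Q_\g(u)=\sum_i(-1)^i\Tr\bigl(wF^*,H^i(\pi^{-1}(u),\Ql)\bigr).
\]
We extend $Q_\g$ to $G^F$ by zero. By \cite{L2} and \cite{Sho}, for all $p$ and
$q$, the function $Q_\g$ is the Deligne--Lusztig Green function of a maximal
torus $T_\g$ with $|T_\g^F|=\det(q-\g)$. Here $\g\mapsto T_\g$ is the usual
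bijection from $W$-classes in $W\s$ to $G^F$-classes of $F$-stable maximal
tori. The orthogonality relations \cite[Thm.~6.9]{DL} read
\begin{equation*}\tag{1.2.1}
\langle Q_\g,Q_{\g'}\rangle_{G^F}
=\frac{\#\{v\in W\mid v\g v^{-1}=\g'\}}{\det(q-\g)}.
\end{equation*}

\para
A subset $I\subset\Phi^+$ is a \emph{root ideal} if $\alpha\in I$,
$\beta\in\Phi^+$ and $\alpha+\beta\in\Phi$ imply $\alpha+\beta\in I$. The
product $U_I$ of the root subgroups $U_\alpha$ $(\alpha\in I)$ is then a normal
subgroup of $B$. If $I$ is $\s$-stable, then $|U_I^F|=q^{|I|}$, and we put
\[
\Gamma_I=\operatorname{Ind}_{U_I^F}^{G^F}1 .
\]
If moreover $J\subset\Pi$ is $\s$-stable and $I$ is $W_J$-stable, then $U_I$ is
normal in $P_J$, and we put
\begin{equation*}\tag{1.3.1}
f_{J,I}(g)=\#\{xP_J\in(G/P_J)^F\mid x^{-1}gx\in U_I\}
=\frac{q^{|I|}}{|P_J^F|}\,\Gamma_I(g).
\end{equation*}

\para
Let $S$ be the symmetric algebra of $X\otimes\mathbf C$, with $X$ in degree
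$1$, and let $S_+$ be its augmentation ideal. Put $R=S\rtimes W$ and
$R'=\operatorname{Frac}(S)\rtimes W$. For a subset $I\subset\Phi$, let $M_I$ be
the set of elements $\sum_w w\,a_w\in R$, with $a_w\in S$, such that for all $w$
\begin{equation*}\tag{1.4.1}
a_w\equiv a_{ws_\alpha}\bmod\alpha\quad(\alpha\in\Phi),\qquad
a_w\equiv0\bmod\alpha\quad(\alpha\in I).
\end{equation*}
This is a graded left ideal of $R$, stable under right multiplication by $S$.
Put $V_I=M_I/S_+M_I$. If $I$ is $\s$-stable, then $\widetilde W$ acts on $M_I$
and on $V_I$, with $\g\in W\s$ acting by $m\mapsto\g m\s^{-1}$. We put
\[
\psi_I(\g;t)=\Tr(t^{\deg}\g,V_I).
\]
These objects depend only on the root datum and $\s$. They are defined over
$\mathbf Q$, so $\g$ and $\g^{-1}$ have the same trace.

Put $\Delta_I=\prod_{\alpha\in I}\alpha$ and $\Delta=\Delta_{\Phi^+}$. For a root
ideal $I$, the module $M_I\Delta_I^{-1}$ consists of the elements $\sum b_ww$
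with $b_w\equiv b_{ws_\alpha}\bmod w\alpha$ for all $\alpha\in\Phi^+\setminus I$.
This is the equivariant cohomology of a regular semisimple Hessenberg variety,
with the dot action of \cite{T}. Thus $V_I$ is the corresponding dot action
representation, shifted in degree by $|I|$.

We can now state the results.

\begin{thm}\label{A}
For every $\s$-stable root ideal $I$,
\[
\Gamma_I=\frac{|T^F|}{q^{|I|}\,|W|}\sum_{\g\in W\s}\ve(\g)\,\psi_I(\g;q)\,Q_\g .
\]
\end{thm}

We fix an extension to $\widetilde W$ of each $\s$-stable irreducible
representation of $W$.

\begin{thm}\label{B}
The $\s$-stable irreducible representations of $W$ can be numbered
$E_1,\dots,E_k$ so that the following holds. For each $i$ there are a
$\s$-stable subset $J_i\subset\Pi$ and a root ideal $I_i$, stable under $\s$
and $W_{J_i}$, such that
\begin{enumerate}
\item $E_j$ does not occur in $V_{I_i}$ for $j>i$;
\item $\Hom_W(E_i,V_{I_i})$ has graded dimension $t^{a_i}W_{J_i}(t)$ for some
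integer $a_i$, and the trace of $t^{\deg}\s$ on it is a non-zero constant
multiple of $t^{a_i}\sum_{w\in W_{J_i}\cap W^\s}t^{\ell(w)}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{C}
Let $p$ and $q$ be arbitrary.
\begin{enumerate}
\item The characters $\Gamma_{I_1},\dots,\Gamma_{I_k}$ form a basis of the
space spanned by the Green functions of $G^F$.
\item Assume that $\s=1$. There are $c_{w,i}\in\mathbf Z[t,t^{-1}]$, depending
only on the root system, such that $Q_w=\sum_ic_{w,i}(q)f_{J_i,I_i}$ for all
$w\in W$.
\end{enumerate}
\end{thm}

\section{Chambers and homomorphisms}

\para
Give $\Hom(X,\mathbf R)$ a $\widetilde W$-invariant inner product. The
hyperplanes $\alpha=0$ and $\alpha=1$ $(\alpha\in\Phi)$ are called
\emph{walls}, and the components of their complement are called
\emph{chambers}. For a chamber $C$ put
$I(C)=\{\alpha\in\Phi\mid\alpha>1\text{ on }C\}$ and $M_C=M_{I(C)}$. By
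Shi \cite{Shi}, $C\mapsto I(C)$ is a bijection from the dominant chambers to the
root ideals. It commutes with $\s$. From (1.4.1) we get
\begin{equation*}\tag{2.1.1}
R\Delta\subset M_C,\qquad M_{vC}=M_Cv^{-1}\quad(v\in W).
\end{equation*}
The first inclusion is an equality for the chamber $C_\infty$ with
$I(C_\infty)=\Phi^+$.

Let $h:M_C\to R$ be $R$-linear. Since $\Delta M_C\subset R\Delta$, the map $h$
is right multiplication by $\Delta^{-1}h(\Delta)\in R'$. Hence
\[
\Hom_R(M_C,M_{C'})=A(C,C'):=\{x\in R'\mid M_Cx\subset M_{C'}\}.
\]
For $\beta\in\Phi$ put $d_\beta=(1-s_\beta)\beta^{-1}=\beta^{-1}(1+s_\beta)$.

\begin{lem}\label{elem}
\begin{enumerate}
\item If $I'=I\cup\{\alpha\}$, then $M_{I'}\subset M_I$ and
$M_I\alpha\subset M_{I'}$.
\item If $s_\beta I=I$ and $\pm\beta\notin I$, then $M_Id_\beta\subset M_I$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear. For (ii), put $s=s_\beta$ and take $m=\sum wa_w\in M_I$. Then
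$m(1-s)=\sum wb_w$ lies in $M_I$, and $b_w=a_w-s(a_{ws})$ is divisible by
$\beta$. Division by $\beta$ preserves the conditions (1.4.1) at the roots
other than $\pm\beta$. The condition at $\beta$ holds because
$b_{ws}/\beta=s(b_w/\beta)$.
\end{proof}

\para\label{paths}
Let $\ell(C,C')$ be the number of walls $\alpha=0$ which separate $C$ from $C'$.
Given $C$, $C'$ and $w\in W$, choose a segment from a point of $C$ to a point
of $wC'$ which meets the walls one at a time. We attach a factor to each
crossing:
\[
\begin{array}{ll}
\alpha&\text{when passing from $\alpha<1$ to $\alpha>1$},\\
1&\text{when passing from $\alpha>1$ to $\alpha<1$},\\
d_\beta&\text{when passing from $\beta<0$ to $\beta>0$}.
\end{array}
\]
Let $x_w$ be the product of these factors, from left to right, multiplied on
the right by $w$. By Lemma~\ref{elem} and (2.1.1), $x_w$ lies in $A(C,C')$ and
factors through $M_{C''}$ for each chamber $C''$ met by the segment. Put
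\[
c_w=\prod_{\alpha\in I(wC')\setminus I(C)}\alpha\ \Big/
\prod_{\beta<0\text{ on }C,\ \beta>0\text{ on }wC'}\beta .
\]
Then
\begin{equation*}\tag{2.3.1}
x_w\in c_ww+\sum_{\ell(C,vC')<\ell(C,wC')}\operatorname{Frac}(S)\,v .
\end{equation*}
To see this, expand each $d_\beta$ as $\beta^{-1}+\beta^{-1}s_\beta$. Choosing
the second term at some crossings amounts to folding the segment back at those
crossings. The folded path crosses fewer walls through the origin.

\begin{prop}\label{basis}
For any choice of the segments, the elements $x_w$ $(w\in W)$ form a basis of
$A(C,C')$ as a left $S$-module, and also as a right $S$-module.
\end{prop}

\begin{proof}
Take $x=\sum_vb_vv\in A(C,C')$, and choose $w$ with $b_w\ne0$ and $\ell(C,wC')$
maximal. By (2.3.1) it is enough to show that $b_w\in Sc_w$. Replacing $x$ by
$xw^{-1}$ and $C'$ by $wC'$, we may assume that $w=1$. If the wall $\alpha=0$
does not separate $C$ from $C'$, then $\ell(C,s_\alpha C')>\ell(C,C')$, and so
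$b_{s_\alpha}=0$.

Since $\Delta\in M_C$, we have $\Delta x\in M_{C'}$, and hence $\Delta b_1\in S$.
It remains to check the order of $b_1$ along each root $\alpha$. We normalize
$\alpha$ so that $\alpha>0$ on $C'$.

Suppose that $\alpha<0$ on $C$. Then $c_1$ has order $0$ if $\alpha\in I(C')$,
and order $-1$ otherwise. In the first case $\alpha$ divides $\Delta b_1$ by
(1.4.1), so the order of $b_1$ is large enough in both cases.

Suppose that $\alpha>0$ on $C$. Then $b_{s_\alpha}=0$, and the congruence (1.4.1)
for $\Delta x$ shows that $b_1$ has order at least $0$. This suffices unless
$\alpha\in I(C')\setminus I(C)$. In that case $(1+s_\alpha)\Delta/\alpha$ lies in
$M_C$. The coefficient of $1$ in its product with $x$ is $b_1\Delta/\alpha$, and
it must be divisible by $\alpha$. So $b_1$ has order at least $1$.
\end{proof}

\para
If $C$ and $C'$ are dominant, with ideals $I$ and $I'$, then
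\begin{equation*}\tag{2.5.1}
\deg x_w=|I'|-|I\cap wI'|-\ell(w).
\end{equation*}
We have $A(C_\infty,C)=\Delta^{-1}M_C$. Therefore $M_C$ is free as a left
$S$-module and as a right $S$-module. By complete reducibility,
$M_C\simeq S\otimes V_{I(C)}$ is a projective $R$-module. The isomorphism can be
chosen to commute with $\s$ when $C$ is $\s$-stable. Putting $v=w^{-1}w_0$ in
(2.5.1), we find that $M_I$, for a root ideal $I$, has the Hilbert series
\begin{equation*}\tag{2.5.2}
(1-t)^{-r}\sum_{v\in W}t^{|I\cup\Inv(v)|}.
\end{equation*}

In the rest of this section $I$ is a $\s$-stable root ideal. We compute the
trace of $t^{\deg}\g$ on $M_I$ from the left and from the right module structure.
This gives
\begin{equation*}\tag{2.5.3}
\Tr(t^{\deg}\g,M_I/M_IS_+)=\frac{\det(1-t\s)}{\det(1-t\g)}\psi_I(\g;t)
=\ve(\g)\frac{\det(t-\s)}{\det(t-\g)}\psi_I(\g;t).
\end{equation*}

\begin{lem}\label{dual}
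We have $\psi_I(\g;t^{-1})=t^{-N-|I|}\psi_I(\g;t)$.
\end{lem}

\begin{proof}
Let $*$ be the anti-automorphism of $R'$ which fixes $S$ and inverts the elements
of $W$. We claim that
\begin{equation*}\tag{2.6.1}
\{x\in R'\mid M_Ix\subset R\}=(\Delta\Delta_I)^{-1}M_I^* .
\end{equation*}
Take $m=\sum wa_w$ and $m'=\sum vb_v$ in $M_I$. The coefficient of $g\in W$ in
$m(\Delta\Delta_I)^{-1}m'^*$ is
\[
\Delta^{-1}\sum_v\det(v)\,v(h_v),\qquad h_v=a_{gv}b_v/\Delta_I\in S .
\]
By (1.4.1) we have $h_v\equiv h_{vs_\alpha}\bmod\alpha$ for every root $\alpha$.
Pairing $v$ with $s_\beta v$, we see that the sum is divisible by each root
$\beta$, and hence by $\Delta$. So the right side of (2.6.1) is contained in the
left side. The left side is $\Hom_R(S\otimes V_I,R)$. The two sides have the
same Hilbert series, by (2.5.2) and the identity
$|I\cup\Inv(v)|+|I\cup\Inv(vw_0)|=N+|I|$. This proves (2.6.1).

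Since $\Delta\Delta_I$ is fixed by $\s$, the equality (2.6.1) gives a
$\s$-equivariant isomorphism of right $R$-modules between $\Hom_R(M_I,R)$ and
a shift of $M_I^*$. Reduce it modulo $S_+$. The dual of the graded
$\widetilde W$-module $V_I$ is then $V_I$, with degrees lowered by $N+|I|$.
\end{proof}

\begin{prop}\label{norm}
We have
\[
\frac1{|W|}\sum_{\g\in W\s}\frac{\psi_I(\g;t)^2}{\det(t-\g)}
=\frac{t^N}{\det(t-\s)}\sum_{w\in W^\s}t^{\ell(w)+|I\cap wI|}.
\]
\end{prop}

\begin{proof}
Let $C$ be the dominant chamber with ideal $I$. We compute the trace of
$t^{\deg}\s$ on $A(C,C)$ in two ways. First, $A(C,C)=\Hom_W(V_I,S\otimes V_I)$.
Secondly, by Proposition~\ref{basis}, the filtration by length has graded
module $\bigoplus_wSc_ww$, and $\s$ permutes the elements $c_ww$. With (2.5.1)
this gives
\[
\frac1{|W|}\sum_{\g\in W\s}\frac{\psi_I(\g;t^{-1})\psi_I(\g;t)}{\det(1-t\g)}
=\frac{t^{|I|}}{\det(1-t\s)}\sum_{w\in W^\s}t^{-\ell(w)-|I\cap wI|}.
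\]
Replace $t$ by $t^{-1}$ and apply Lemma~\ref{dual}.
\end{proof}

\section{Nearest points}

\para
Let $\CA=\bigoplus_{C,C'}A(C,C')$. This is a graded algebra under composition,
with idempotents $e_C=1\in A(C,C)$, and $\s$ acts on it. In this section all
modules are graded and finite-dimensional. The words \emph{simple} and
\emph{isomorphic} refer to the underlying ungraded modules.

Regard an irreducible representation $E$ of $W$ as an $R$-module killed by $S_+$,
and put
\[
\CL(E)=\bigoplus_C\Hom_R(M_C,E).
\]
The sum of the $M_C$ is a projective generator, because $M_{C_\infty}\simeq R$.
So the $\CL(E)$ are pairwise non-isomorphic simple $\CA$-modules. If $E$ is
$\s$-stable, so is $\CL(E)$.

For a point $z$ let $W_z$ be its stabilizer in $W$. We say that $C$
\emph{adjoins} $z$ if $z\in\bar C$. Let $e_z$ be the sum of the $e_C$ over these
chambers. Let $\CA_z\subset e_z\CA e_z$ be the subalgebra of those elements whose
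components lie in $\operatorname{Frac}(S)\rtimes W_z$.

Suppose that $C$ and $C'$ adjoin $z$ and that $w\in W_z$. A segment from $C$ to
$wC'$ crosses only walls through $z$, and meets only chambers adjoining $z$. So
$x_w$ and its factors lie in $\CA_z$. The proof of Proposition~\ref{basis} shows
that these $x_w$ span $e_C\CA_ze_{C'}$ over $S$.

\para\label{nil}
For $J\subset\Pi$ let $H_J$ be the subalgebra of $R'$ generated by $S$ and the
$d_\alpha$ $(\alpha\in J)$. Since
$\Delta^{-1}d_\alpha\Delta=\alpha^{-1}(1-s_\alpha)$, it is isomorphic to the nil
Hecke algebra of $W_J$, which is the matrix algebra
$\operatorname{End}_{S^{W_J}}(S)$; see \cite{D}. Up to a shift of degrees, its
only simple module is the coinvariant algebra $S_J=S/S_+^{W_J}S$. This has graded
dimension $W_J(t)$. If $J$ is $\s$-stable, then $\s$ permutes the Schubert basis of
$S_J$.

Let $z$ be a dominant point which lies on no wall $\alpha=1$. Let $J$ be the set of
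simple roots vanishing at $z$, and $C$ the dominant chamber adjoining $z$. The
chambers adjoining $z$ are the $wC$ with $w\in W_J$, and
$e_C\CA_ze_C=H_J$. Hence
\par\medskip\noindent
(3.2.1) \ $\CA_z$ has only one simple module $L$ up to isomorphism, and
$e_CL\simeq S_J$.

\para\label{setup}
Let $(\CB,W',o)$ be one of the following triples.
\par\smallskip
(a) $(\CA,W,0)$.
\par
(b) $(\CA_z,W_z,o)$, where the point $o$ is fixed by $W_z$, and the closed ball
with centre $z$ and radius $2|o-z|$ meets only walls through $z$.
\par\smallskip\noindent
For a simple $\CB$-module $L$, let $\supp L$ be the union of the closed chambers
$\bar C$ with $e_CL\ne0$. This set is $W'$-stable, since $w^{-1}\in A(C,wC)$ is
invertible. Let $d(L)$ be the distance from $o$ to $\supp L$. The points of
$\supp L$ at this distance from $o$ are called the \emph{nearest points} of $L$.

In case (b) we have $z\in\supp L$, so each nearest point $y$ lies in the ball.
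Thus $\CA_y\subset\CB$ in both cases.

\begin{lem}\label{near}
Let $L$ and $L'$ be simple $\CB$-modules.
\begin{enumerate}
\item The nearest points of $L$ form a single $W'$-orbit.
\item Let $y$ be a nearest point of both $L$ and $L'$. Then $e_yL$ is a simple
$\CA_y$-module. If $e_yL\simeq e_yL'$ as $\CA_y$-modules, then $L\simeq L'$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=d(L)$. Let $y,y'$ be nearest points of $L$, let $C,C'$ adjoin $y,y'$
respectively, and take $w\in W'$ with $wy'\ne y$. The points $y$ and $wy'$ are
both at distance $d$ from $o$, so their midpoint is at a smaller distance.
Define $x_w$ by a segment whose ends are very close to $y$ and $wy'$. The
segment then meets a chamber $C''$ containing a point at distance less than $d$
from $o$. Since $x_w$ factors through $e_{C''}$, we obtain
\par\medskip\noindent
(3.4.1) \ $x_w$ acts as zero on every simple $\CB$-module $L''$ with $d(L'')\ge d$.
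\par\medskip
We show (i). Choose $C$ and $C'$ with $e_CL\neq0$ and $e_{C'}L\ne0$. Since $L$ is
simple, $e_C\CB e_{C'}$ acts non-trivially on $L$. It is spanned over $S$ by the
$x_w$ with $w\in W'$. By (3.4.1) we must have $wy'=y$ for some $w\in W'$.

For (ii), take $y'=y$. The $x_w$ with $w\in W_y$ lie in $\CA_y$, and the others
kill $L$ and $L'$ by (3.4.1). So $\CA_y$ and $e_y\CB e_y$ have the same image in
$\operatorname{End}(e_yL\oplus e_yL')$. Now for any idempotent $e$, the functor
$L\mapsto eL$ sends the simple $\CB$-modules not killed by $e$ to simple
$e\CB e$-modules, and is injective on their isomorphism classes. This proves (ii).
\end{proof}

\begin{prop}\label{descent}
Let $\mathcal E$ be a non-empty set of $\s$-stable irreducible representations of
$W$. There is a $\s$-fixed dominant point $z$, lying on no wall $\alpha=1$, such that
$e_z\CL(E)\ne0$ for exactly one $E\in\mathcal E$. For this $E$ the
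$\CA_z$-module $e_z\CL(E)$ is simple.
\end{prop}

\begin{proof}
Call a $\s$-fixed dominant point $z$ \emph{admissible} if the $\CA_z$-modules
$e_z\CL(E)$ $(E\in\mathcal E)$ are not all zero, and the non-zero ones are simple
and pairwise non-isomorphic. These modules are then $\s$-stable. By (3.2.1), it
is enough to find an admissible point which lies on no wall $\alpha=1$.

First take the triple (a) of \ref{setup}. Among the $\CL(E)$ choose a module $L$
with $d(L)$ minimal. Its nearest points form a $\s$-stable $W$-orbit, so the
dominant one, say $y$, is fixed by $\s$. If $e_y\CL(E)\ne0$ for some
$E\in\mathcal E$, then $y$ is a nearest point of $\CL(E)$, by the minimality of
$d(L)$. So $y$ is admissible by Lemma~\ref{near}.

Now let $z$ be admissible, and suppose that it lies on a wall $\alpha=1$. We
construct an admissible point which lies on fewer walls. This will finish the
proof.

Let $\Lambda$ be the intersection of the walls through $z$, and let $\xi$ be the
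point of $\Lambda$ closest to the origin. Then $\xi\ne0$, the vector $\xi$ is
orthogonal to $\Lambda$, and it is fixed by $W_z$ and by $\s$. Let
$L_1,\dots,L_m$ be the non-zero modules among the $e_z\CL(E)$, and choose a
chamber $C$ with $e_CL_1\ne0$. Since $C$ is open, it contains a point $z'$ such
that $z'-z$ is not orthogonal to $\xi$. Put $o=z+\eta\xi$, where $\eta\neq0$ is
small and has the same sign as the inner product of $z'-z$ with $\xi$. Then
$(\CA_z,W_z,o)$ is a triple of type (b), and $o$ is fixed by $\s$. The points of
the segment $[z,z']$ near $z$ are closer to $o$ than $z$ is. Hence
$d(L_1)<|o-z|$.

Choose $i$ with $d(L_i)$ minimal. The nearest points of $L_i$ form a $\s$-stable
$W_z$-orbit. Let $y$ be the unique point of this orbit at which all the positive
roots vanishing at $z$ are non-negative. Then $y$ is fixed by $\s$, and it is
dominant because it lies in the ball of \ref{setup}. As before,
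Lemma~\ref{near} and the minimality of $d(L_i)$ show that $y$ is admissible.

Every wall through $y$ passes through $z$. Finally $y\notin\Lambda$, since
$|y-o|<|o-z|$ and $|o-z|$ is the distance from $o$ to $\Lambda$. So $y$ lies on
fewer walls than $z$.
\end{proof}

\para
We prove Theorem~\ref{B}. Let $\mathcal E$, $z$ and $E$ be as in
Proposition~\ref{descent}, and let $J$ and $C$ be as in \ref{nil}. The ideal
$I=I(C)=\{\alpha\mid\alpha(z)>1\}$ is stable under $\s$ and $W_J$. For every
irreducible $E'$ we have
\[
e_C\CL(E')=\Hom_W(V_I,E').
\]
So $E$ is the only member of $\mathcal E$ which occurs in $V_I$, and
$\Hom_W(V_I,E)$ is a shift of the $H_J$-module $S_J$. By Schur's lemma, the action
of $\s$ on it is a non-zero scalar multiple of the natural action on $S_J$,
which permutes the Schubert basis. Passing to the dual space reverses the degrees.
This only changes the shift, as one sees by multiplying the elements of $W_J$ by
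its longest element. Hence $(E,J,I)$ has the property (ii) of the theorem.

Apply this first to the set of all $\s$-stable irreducible representations, to get
$(E_1,J_1,I_1)$. Then remove $E_1$ from the set and repeat. This proves
Theorem~\ref{B}. \qed

\section{The permutation characters}

\para
Let $I$ be a $\s$-stable root ideal, and put $Z=\pi^{-1}(U_I)$. The group $W$ acts on
$H_c^*(Z)=H_c^*(U_I,R\pi_*\Ql)$. By the trace formula, for $\g=w\s$,
\begin{equation*}\tag{4.1.1}
\sum_{u\in U_I^F}Q_\g(u)=\sum_i(-1)^i\Tr(wF^*,H_c^i(Z)).
\end{equation*}
The torus $T$ acts on $Z$, with fixed points $(1,vB)$ for $v\in W$. We write
$H^*_{c,T}$ for equivariant cohomology with compact supports, and identify
$H_T^{2i}(\mathrm{pt})$ with the part of $S$ of degree $i$.

\begin{prop}\label{coh}
For $\g\in W\s$ we have
\[
\sum_{u\in U_I^F}Q_\g(u)=\ve(\g)\,\frac{|T^F|}{\det(q-\g)}\,\psi_I(\g;q).
\]
\end{prop}

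\begin{proof}
Let $Z_v$ be the part of $Z$ lying over the Bruhat cell $BvB/B$. Since $U_I$ is
normal in $B$, the map $(a,b)\mapsto(aba^{-1},avB)$ identifies $Z_v$ with the
product of the root subgroups for $\Inv(v)$ and for $I\cap v\Phi^+$. So $Z_v$ is a
linear representation of $T$ whose set of weights is $I\cup\Inv(v)$.

It follows that $H_c^*(Z)$ vanishes in odd degrees, and that $H_{c,T}^*(Z)$ is a
free $S$-module with Hilbert series (2.5.2) and with quotient $H_c^*(Z)$ modulo
$S_+$. It also follows that restriction to the fixed points is injective. We
write this restriction as $f\mapsto(f(v))_{v\in W}$, and define
\[
\rho:H_{c,T}^*(Z)\longrightarrow R,\qquad \rho(f)=\sum_vv^{-1}f(v).
\]

The image of $\rho$ lies in $M_I$. Indeed, restriction to the $T$-stable projective
line in $\pi^{-1}(1)$ joining $vB$ to $s_\alpha vB$ gives
$f(v)\equiv f(s_\alpha v)\bmod\alpha$. Now let $\alpha\in I$. Replacing $v$ by
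$s_\alpha v$ if necessary, we may assume that $\alpha\in v\Phi^+$. Then
$U_\alpha\times\{vB\}$ is a closed affine line in $Z$, and restriction to it shows
that $\alpha$ divides $f(v)$. Comparing Hilbert series, we see that $\rho$ is an
isomorphism onto $M_I$.

Under $\rho$, the action of $S$ becomes right multiplication, and $F^*$ becomes
$q^{\deg}\s$. We check that the action of $W$ becomes left multiplication, that is,
$(wf)(v)=f(vw)$. The sections $t\mapsto(t,vB)$ of $\pi$ over $T$ give a morphism
from each equivariant cohomology sheaf of $R\pi_*\Ql|_T$ to a constant sheaf on $T$.
Over the regular elements of $T$ this morphism satisfies the stated rule, by the
definition of the action. Since the target is constant, it satisfies the rule at
$1\in T$ as well. Finally, the restriction from $Z$ to $\pi^{-1}(1)$ commutes
with $W$.

So the right side of (4.1.1) is $\Tr(q^{\deg}\g,M_I/M_IS_+)$, and (2.5.3) gives
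the result.
\end{proof}

\para
We prove Theorem~\ref{A}. Let $\Gamma_I^0$ be the orthogonal projection of
$\Gamma_I$ to the span of the Green functions. By Frobenius reciprocity,
$\langle\Gamma_I,Q_\g\rangle=q^{-|I|}\sum_{u\in U_I^F}Q_\g(u)$. So (1.2.1) and
Proposition~\ref{coh} show that $\Gamma_I^0$ is the right side of the formula in
the theorem. They also give
\[
\langle\Gamma_I^0,\Gamma_I^0\rangle
=\frac{|T^F|^2}{q^{2|I|}\,|W|}\sum_{\g\in W\s}\frac{\psi_I(\g;q)^2}{\det(q-\g)}.
\]

On the other hand, $\langle\Gamma_I,\Gamma_I\rangle$ is the number of double cosets
of $U_I^F$ in $G^F$. This number is
\[
q^{-2|I|}\sum_{g\in G^F}|U_I^F\cap gU_I^Fg^{-1}| .
\]
For $w\in W^\s$, the set $B^FwB^F$ has $|T^F|q^{N+\ell(w)}$ elements. Since $U_I$ is
normal in $B$, each of them contributes $q^{|I\cap wI|}$ to the sum. Thus
\[
\langle\Gamma_I,\Gamma_I\rangle
=\frac{|T^F|\,q^N}{q^{2|I|}}\sum_{w\in W^\s}q^{\ell(w)+|I\cap wI|}.
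\]
As $|T^F|=\det(q-\s)$, Proposition~\ref{norm} says that the two norms are equal.
Hence $\Gamma_I=\Gamma_I^0$. \qed

\para
We prove Theorem~\ref{C}. The functions $\g\mapsto\Tr(\g,E_j)$ form a basis of the
$W$-invariant functions on $W\s$. Hence the functions
\[
Q'_j=|W|^{-1}\sum_{\g\in W\s}\ve(\g)\Tr(\g,E_j)\,Q_\g\qquad(1\le j\le k)
\]
form a basis of the span of the Green functions. Constituents of $V_I$ which are
not $\s$-stable contribute nothing to $\psi_I$. So Theorem~\ref{A} reads
\begin{equation*}\tag{4.4.1}
\Gamma_I=q^{-|I|}|T^F|\sum_j\Tr\bigl(q^{\deg}\s,\Hom_W(E_j,V_I)\bigr)\,Q'_j .
\end{equation*}
For $I=I_1,\dots,I_k$, the matrix of coefficients is triangular with non-zero
diagonal entries, by Theorem~\ref{B}. This proves (i).

Now assume that $\s=1$. By Lemma~\ref{elem}(ii), the space $\Hom_W(V_{I_i},E_j)$ is an
$H_{J_i}$-module. By \ref{nil}, the graded multiplicity of $E_j$ in $V_{I_i}$
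therefore has the form $W_{J_i}(t)m_{ij}(t)$ with $m_{ij}\in\mathbf Z[t,t^{-1}]$.
Since $|P_J^F|=|T^F|q^NW_J(q)$, the formulas (1.3.1) and (4.4.1) give
\[
f_{J_i,I_i}=q^{-N}\sum_{j\le i}m_{ij}(q)\,Q'_j,\qquad m_{ii}(t)=t^{a_i}.
\]
The matrix $(m_{ij})$ is invertible over $\mathbf Z[t,t^{-1}]$. Finally
$Q_w=\ve(w)\sum_j\Tr(w,E_j)Q_j'$, and the characters of $W$ take integer values.
This proves (ii). \qed

\section{Applications}

\para
A class function on $G^F$ is \emph{uniform} if it is a linear combination of
Deligne--Lusztig characters. For a semisimple element $s\in G^F$ let $G_s$ be its
connected centralizer. Fix an $F$-stable maximal torus and Borel subgroup of
$G_s$. For each root ideal $I$ of $G_s$ such that $U_I\subset G_s$ is $F$-stable, put
\[
\Gamma_{s,I}(g)=\#\{x\in G^F\mid x^{-1}gx\in sU_I^F\}.
\]

\begin{cor}
The functions $\Gamma_{s,I}$ span the space of uniform functions on $G^F$.
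Equivalently, a class function is orthogonal to all Deligne--Lusztig characters if
and only if its sum over every coset $sU_I^F$ is zero.
\end{cor}

\begin{proof}
Let $\phi$ be a class function on $G_s^F$ supported on the unipotent elements.
Extend it to $G^F$ by zero, and put
$j_s\phi(g)=\sum_{x\in G^F}\phi(s^{-1}x^{-1}gx)$. Let $T'$ be an $F$-stable
maximal torus containing $s$, that is, an $F$-stable maximal torus of $G_s$. By
the character formula \cite[Thm.~4.2]{DL}, Deligne--Lusztig induction sends the
characteristic function of $\{s\}\subset T'^F$ to a non-zero multiple of
$j_sQ_{T'}^{G_s}$. So the functions $j_sQ_{T'}^{G_s}$ span the uniform functions.
By Theorems~\ref{A} and~\ref{C}, applied to $G_s$, we may replace the Green
functions of $G_s$ by its characters $\Gamma_I$. Finally $j_s\Gamma_I$ is a non-zero
multiple of $\Gamma_{s,I}$.
\end{proof}

The next statement is the theorem of Precup and Sommers, for groups over an
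algebraic closure of $\mathbf F_p$, with no condition on $p$.

\begin{cor}
Let $I$ be a root ideal and let $\pi_I:G\times^BU_I\to G$ be the conjugation map.
Every simple summand of $R\pi_{I*}\Ql$ is, up to shift, a summand of the Springer
sheaf.
\end{cor}

\begin{proof}
Choose a split $\mathbf F_q$-structure for which all the simple equivariant
perverse sheaves $A$ on the unipotent variety are $F$-stable, and give each $A$ a
pure Weil structure. The map $\pi_I$ is proper and its source is smooth. By the
decomposition theorem \cite{BBD}, $R\pi_{I*}\Ql\simeq\bigoplus_AA\otimes Y_A$
geometrically, where $F$ acts on the graded space $Y_A$ with different weights in
different degrees.

For each $m\ge1$, the characteristic functions of the $A$ with respect to $F^m$ are
linearly independent. Those of the summands of the Springer sheaf span the Green
functions. The characteristic function of $R\pi_{I*}\Ql$ is $f_{\emptyset,I}$, which
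lies in this span by Theorem~\ref{A}. So if $A$ is not a summand of the Springer
sheaf, then $\sum_i(-1)^i\Tr(F^m,Y_A^i)=0$ for all $m$. The weights prevent any
cancellation between different degrees, so $Y_A=0$.
\end{proof}

\para
We end with an example. Let $G=Sp_4$, and let $P_J$ be the stabilizer of a line.
Let $f_0(u)$ be the number of rational Borel subgroups containing $u$. Put
$f_1=f_{J,I}$ for the ideal $I$ with $U_I$ the unipotent radical of $P_J$, and
$f_2=f_{J,I}$ for the ideal consisting of the highest root. Let
$\delta=f_{\Pi,\emptyset}$ be the characteristic function of $\{1\}$. The Green
function of the Coxeter torus is then
\[
Q_c=f_0-2qf_1-2q^2f_2+2q^3(q+1)^2\,\delta .
\]
For odd $q$ this can be checked from the table in \cite{Sr}. By Theorem~\ref{A},
the expansions of $f_0,f_1,f_2,\delta$ in the Green functions are given by the
same rational functions of $q$ in every characteristic. So the identity also holds
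for even $q$, where the unipotent classes are different.

\end{document}
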